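# Random periodic solutions without contraction: a closing theorem, generic existence, and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when a stochastic equation with a large nonlinearity has a random periodic or stationary solution on its own Wiener space. We prove a closing theorem for stochastic flows on Hilbert spaces: a hyperbolic invariant measure is a limit of measures carried by finitely many orbits. For an irreducible Markov measure, it is a limit of random fixed points. We then show that a stable semilinear SDE with nondegenerate additive noise and any bounded smooth nonlinearity is hyperbolic for every periodic forcing outside a proper analytic set. It therefore has random periodic solutions. When it is chaotic it has infinitely many, all anticipating. Finally, we give smooth semilinear SDEs with degenerate noise that have no random periodic solution of any period, which disproves two published existence theorems.

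## 1. Introduction

Let $(\Omega,\mathbb P,\theta)$ be two-sided Wiener space with its shift. A *random periodic solution* of period $\tau$ is a solution $Y(t,\omega)$, $t\in\mathbb R$, that is a measurable function of the noise and satisfies
$$Y(t+\tau,\omega)=Y(t,\theta_\tau\omega).$$
It may depend on the future of the noise. It is *stationary* if the identity holds for every $\tau$.

The equation $\dot x=Ax+F(t,x)$, with $A$ hyperbolic and $F$ bounded and periodic in time, has a periodic solution however large the Lipschitz constant of $F$ is. The papers [FZZ, FZ1, FWZ1, FWZ2] state stochastic versions of this fact, using Schauder's theorem and Malliavin calculus.

That method has a gap. In [FZZ] and [FWZ2], the Malliavin derivative is bounded by the solution of
$$\rho(t)=K_1\int_I e^{-c|t-s|}\rho(s)\,ds+K_2,\qquad K_2>0,$$
on a bounded interval $I$. Integrating in $t$ shows that there is no nonnegative solution when $K_1$ is large. Theorem C below shows that the gap cannot be repaired in general.

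### Previous results

Existence is known under the following hypotheses.

- A small Lipschitz constant or strong dissipativity [CKS, MZZ].
- Order preservation or a special variational structure [Ch, EKMS].
- A negative top Lyapunov exponent. This gives a finite random invariant set [LJ], which is a single point under irreducibility assumptions [Ba, FGS]. The paper [Ba] also treats a zero top exponent for nondegenerate flows on compact manifolds.
- Uniform hyperbolicity with mixing on fibres [HLL].

A periodic measure always gives a random periodic process on an *enlarged* probability space [FZ2]. Random horseshoes are known for some nonuniformly hyperbolic models, such as the random standard map [T]. To my knowledge, no valid general existence theorem on the original Wiener space covers nonuniformly hyperbolic flows with a positive exponent.

### Results

Let $A$ be a $d\times d$ matrix whose eigenvalues have negative real parts, and let $\sigma$ be invertible. Let $F(t,x)$ be $1$-periodic in $t$, with $F$, $D_xF$ and $D_x^2F$ continuous and bounded. For $g\in\mathcal C=C(\mathbb R/\mathbb Z,\mathbb R^d)$ consider
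$$dX=\big(AX+F(t,X)+g(t)\big)\,dt+\sigma\,dW.\tag{1}$$
This equation has a unique periodic measure, with Lyapunov exponents $\lambda_1(g)\ge\dots\ge\lambda_d(g)$.

**Theorem A (generic existence).**

1. The function $\Delta(g)=\lambda_1(g)\cdots\lambda_d(g)$ is real analytic on $\mathcal C$ and not identically zero. In particular, $\{\Delta\ne0\}$ is open and dense.
2. If $\Delta(g)\neq0$, then (1) has a random periodic solution of period $1$. If also $\lambda_1(g)>0$, it has infinitely many, and none is adapted.
3. Suppose $D_xF\to0$ as $|x|\to\infty$, uniformly in $t$, and let $h\neq0$ be a trigonometric polynomial. Then $\Delta(ah)\ne0$ for all but finitely many $a\in\mathbb R$. If $F$ and $h$ do not depend on $t$, then (1) with $g=ah$ has a stationary solution for all but finitely many $a$.

There is no condition on the size of $F$, $g$ or $\sigma$.

Existence comes from **Theorem B** in Section 2, a stochastic counterpart of Katok's closing lemma [Ka]. It holds in Hilbert spaces and is not restricted to additive noise. Section 4 applies it to reaction–diffusion systems and to the chaotic Hopf normal form.

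**Theorem C (counterexample).** For some $d$ there are smooth maps $F,\tilde F:\mathbb R^d\to\mathbb R^d$, bounded with all their derivatives, such that neither of the equations
$$dX=(-X+F(X))\,dt+e_1\,dW,$$
$$dX=(-X+\tilde F(X))\,dt+\operatorname{diag}(1,0,\dots,0)X\circ dW$$
has a random periodic solution of any period. Indeed, for no $\tau>0$ does the time-$\tau$ map have a nonempty finite random invariant set.

These equations satisfy the hypotheses of the existence theorems of [FZZ] and [FWZ1], respectively. Ochs and Oseledets [OO] showed that topological fixed point theorems fail for general measurable random dynamical systems. Theorem C shows that they fail for smooth dissipative SDEs.

Three questions remain open here: existence for (1) when $\Delta(g)=0$; generic hyperbolicity for SPDEs, or when $A$ is a saddle; and the truth of the statements of [FZ1, FWZ2] for scalar pointwise nonlinearities.

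## 2. The closing theorem

Let $\mathbb T=\mathbb Z$ or $\mathbb R$, with counting or Lebesgue measure. Let $\Omega$ be a Polish space of noise paths on which $(t,\omega)\mapsto\omega(t)$ and $(t,\omega)\mapsto\theta_t\omega$ are continuous. Let $H$ be a separable Hilbert space.

We consider a Borel cocycle $\varphi_t(\omega):H\to H$, $0\le t\in\mathbb T$. We assume that it is continuous in $(t,x)$, is $C^1$ in $x$, and depends only on $\omega|_{[0,t]}$.

A *random fixed point* is a measurable $Y:\Omega\to H$ such that, almost surely, $\varphi_t(\omega)Y(\omega)=Y(\theta_t\omega)$ for all $t$. For $\mathbb T=\mathbb R$ this is a stationary solution. For the period map of a periodic equation, it gives a random periodic solution by flowing between integer times.

**Invariant measures.** On $\mathcal Z=\Omega\times C(\mathbb T,H)$ let $T_t(\omega,X)=(\theta_t\omega,X_{t+\cdot})$. A point $z=(\omega,X)$ is an *orbit* if $X_{s+t}=\varphi_t(\theta_s\omega)X_s$ for all $s$ and all $t\geq0$. An *invariant measure* is a $T$-invariant probability $\mu$ on orbits with first marginal $\mathbb P$. Its conditional measures given $\omega$ are denoted $\mu_\omega$.

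We write $\mu_k\to\mu$ if the integrals of $\psi(\omega,X_0)$ converge for every bounded Borel $\psi$ that is continuous in its second variable. Because the first marginal is fixed, it suffices to test a countable family of $\psi$ that are bounded by $1$, are $1$-Lipschitz in $x$, and depend on $\omega$ only in a bounded window (see [Cr]).

**Hyperbolicity.** Put $L_t(z)=D\varphi_t(\omega)(X_0)$. We call $\mu$ *hyperbolic* if there are $\alpha>0$, measurable finite-rank projections $Q(z)$, and a measurable function $K(z)\ge1$ with the following properties on an invariant set of full measure.

- **(H1)** $L_t(z)Q(z)=Q(T_tz)L_t(z)$, and $L_t(z)$ is a bijection between the ranges of these projections, with inverse $L_{-t}(T_tz)$. For $t\ge0$,
$$\|L_t(z)(I-Q(z))\|\le K(z)e^{-\alpha t},\qquad \|L_{-t}(z)Q(z)\|\le K(z)e^{-\alpha t}.$$
- **(H2)** For $0\le t\le1$, the map $D\varphi_t(\omega)$ is bounded by $K(z)$ and is $K(z)$-Lipschitz on the unit ball about $X_0$.
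- **(H3)** $\sup_te^{-\epsilon|t|}K(T_tz)<\infty$ for every $\epsilon>0$.

If $\mu$ is ergodic and no Lyapunov exponent vanishes, the multiplicative ergodic theorem gives (H1) with a $K$ satisfying (H3). See [A] for finite dimensions and [LL] for compact injective derivatives.

**Markov measures.** Let $P_t(x,\cdot)$ be the law of $\varphi_tx$, and let $\pi$ be a stationary probability. Its *Markov measure* is the invariant measure under which $X_0$ has law $\pi$ and the future noise $\omega^+=\omega|_{[0,\infty)}$ is independent of $(\omega,X)|_{(-\infty,0]}$. The conditional law $\pi_\omega$ of $X_0$ given $\omega$ is the *sample measure*.

We use the following irreducibility condition.

- **(I)** There is $p\in H$ at which $x\mapsto P_1(x,\cdot)$ is continuous in total variation. Moreover, for all $x,y\in H$ and $\epsilon>0$ there is an integer $n\ge1$ such that $\varphi_nx$ and $\varphi_ny$ both lie in $B(p,\epsilon)$ with positive probability.

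**Theorem B.**

(a) Every ergodic hyperbolic invariant measure is a limit of invariant measures whose conditional measures are finitely supported. In particular, there is a nonempty finite random set $S$ with $\varphi_t(\omega)S(\omega)=S(\theta_t\omega)$.

(b) Assume (I), and let $\mu$ be a hyperbolic Markov measure. Then there are random fixed points $Y_k$ whose invariant measures converge to $\mu$. Almost surely, the closure of $\{Y_k(\omega):k\geq1\}$ contains $\operatorname{supp}\pi_\omega$. Unless $\pi_\omega$ is almost surely a Dirac mass, there are infinitely many random fixed points and none is adapted.

Theorem C shows that hyperbolicity cannot be dropped from (a).

We will twice use a standard observation.

**Lemma 1.** Let an invertible map preserve a probability measure. Let $\mathcal P$ and $\mathcal F$ be $\sigma$-fields, each having a sequence of shifts that increases to the whole $\sigma$-field. If they are conditionally independent given $\mathcal N$, then every invariant random variable is $\mathcal N$-measurable.

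*Proof.* Let $f$ be bounded and invariant. Its $L^2$ distance to the functions measurable for a shift of $\mathcal P$ does not depend on the shift, and it tends to $0$. So $f$ is $\mathcal P$-measurable, and likewise $\mathcal F$-measurable. It is therefore conditionally independent of itself given $\mathcal N$. ∎

Under (I), $P_1$ has at most one stationary probability. Indeed, two distinct ergodic ones would be mutually singular and would both have $p$ in their support, contradicting continuity in total variation at $p$. By Lemma 1 with $\mathcal N=\sigma(X_0)$, the Markov measure is ergodic.

## 3. Proof of Theorem B

We glue typical orbit segments along times chosen from the noise alone. Gluing along Rokhlin towers goes back to Lind's work on group extensions [Li], and is used in [HLL] for uniformly hyperbolic systems. Here there is no uniform specification property, and the main task is to find times at which gluing is always possible.

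### 3.1. Shadowing

This step is a version of Pesin–Katok shadowing. Let $\Lambda_\ell$ be the set of orbits satisfying (H1)–(H3) with $K(T_tz)\le\ell e^{\alpha|t|/4}$ for all $t$.

**Lemma 2.** Given $\ell$ and $\epsilon>0$, there are $\delta>0$ and $t_0\ge1$ with the following property. Let $R\subset\Lambda_\ell$ satisfy
$$|X_0-X_0'|\le\delta,\qquad\|Q(z)-Q(z')\|\le\tfrac14\qquad(z,z'\in R).\tag{2}$$
Let $\omega\in\Omega$, and let $(s_i)_{i\in\mathbb Z}$ be times with $\tau_i=s_{i+1}-s_i\ge t_0$. Suppose that $z^i=(\omega^i,X^i)$ satisfies
$$z^i\in R,\qquad T_{\tau_i}z^i\in R,\qquad\omega^i=\theta_{s_i}\omega\ \text{ on }[0,\tau_i].\tag{3}$$
Then there is an orbit $(\omega,y)$ with $|y_{s_i+t}-X^i_t|\le\epsilon$ for all $i$ and $0\le t\le\tau_i$. It is a Borel function of the data, does not depend on the indexing, and commutes with time translation.

*Proof.* **One segment.** Consider one segment $(z,\tau)$. Put
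$$n=\lceil\tau\rceil,\quad h=\tau/n\in[\tfrac12,1],\quad z_k=T_{kh}z,\quad Q_k=Q(z_k),\quad d_k=h\min(k,n-k).$$
Both ends lie in $\Lambda_\ell$, so $K(z_k)\le\ell e^{\alpha d_k/4}$. The points $X_{kh}+v_k$ form a trajectory exactly when
$$v_{k+1}=L_h(z_k)v_k+N_k(v_k).$$
Here $N_k(0)=0$, and by (H2), on the unit ball,
$$|N_k(v)-N_k(v')|\le K(z_k)\max(|v|,|v'|)\,|v-v'|.$$

Let $G_{kj}=L_{(k-j)h}(z_j)(I-Q_j)$ for $k\ge j$, and $G_{kj}=-L_{(k-j)h}(z_j)Q_j$ for $k<j$. For $a,b\in H$, every solution of
$$v_k=G_{k0}a+L_{(k-n)h}(z_n)Q_nb+\sum_{j=1}^nG_{kj}N_{j-1}(v_{j-1})\tag{4}$$
satisfies the recursion.

Use the norm $\|v\|=\max_ke^{\alpha d_k/2}|v_k|$. The first two terms of (4) together have norm at most $2\ell\max(|a|,|b|)$. On the ball $\|v\|\le r\le1$, the sum has Lipschitz constant at most
$$\max_k\sum_j\ell^2e^{\alpha}r\,e^{\alpha(d_k-d_j)/2}e^{-\alpha h|k-j|}\le Cr,$$
where $C=C(\ell,\alpha)$, because $|d_k-d_j|\le h|k-j|$.

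Choose $r\le\min(1,\epsilon/\ell)$ with $4\ell Cr\le1/16$, and choose $t_0$ with $\ell e^{-\alpha t_0}\le1/16$. For $|a|,|b|\le r/(4\ell)$, equation (4) has a unique solution in the ball, and this solution is $4\ell$-Lipschitz in $(a,b)$. Reading (4) at the two ends gives
$$v_0=(I-Q_0)a+e_0(a,b),\qquad v_n=Q_nb+e_1(a,b),$$
where $e_0$ and $e_1$ vanish at $0$ and are $\frac18$-Lipschitz.

**Matching the segments.** For a sequence $(p_i)$ with $|p_i|\le r/(4\ell)$, use $(a,b)=(p_i,-p_{i+1})$ on segment $i$. The corrected segments agree at time $s_i$ exactly when
$$p_i=X^{i-1}_{\tau_{i-1}}-X_0^i+\big(Q(z^i)-Q(T_{\tau_{i-1}}z^{i-1})\big)p_i-e_0^i(p_i,-p_{i+1})+e_1^{i-1}(p_{i-1},-p_i).$$
With $\delta=r/(8\ell)$, the right side is a $\frac12$-contraction of the ball of radius $r/(4\ell)$ in $\ell^\infty(\mathbb Z,H)$. Its fixed point gives $y$.

By (H2), the error between grid times is at most $K(z_k)|v_k|\le\ell r\le\epsilon$. Both fixed points are limits of iterations from $0$, which gives the last assertion. ∎

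### 3.2. Chains and classes

Let $\mu$ be ergodic and hyperbolic. Fix $\epsilon>0$ and finitely many test functions $\psi$, depending on the noise in $[-w,w]$. Choose $\ell$ with $\mu(\Lambda_\ell)>0$, and take $\delta,t_0$ from Lemma 2.

By the ergodic theorem and separability, we can enlarge $t_0$ so that $t_0\ge w/\epsilon$ and find a compact $R\subset\Lambda_\ell$ satisfying (2), with $\rho:=\mu(R)>0$ and
$$\Big|\frac1\tau\int_{[0,\tau)}\psi(\theta_t\omega,X_t)\,dt-\int\psi\,d\mu\Big|\le\epsilon\qquad(z\in R,\ \tau\ge t_0).\tag{5}$$

Given $\omega$, write $s\prec s'$ if there are finitely many times $s=s_0<\dots<s_k=s'$, with gaps at least $t_0$, and points $z^i$ satisfying (3). Call these data a *chain*. The relation $\prec$ is transitive and depends only on the increments of $\omega$ in $[s,s']$.

Chains range over a $\sigma$-compact space, and (3) is a closed condition. By the Arsenin–Kunugui theorem [Ke, 18.18], a Borel set with $\sigma$-compact sections has a Borel projection and a Borel selector. Thus $\prec$ is Borel, and a chain can be chosen as a Borel function of $(\theta_s\omega,s'-s)$.

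Put $V(z)=\{t\ge0:T_tz\in R\}$. Let $\mathcal Z_*$ be an invariant Borel set of orbits, of full measure, on which $V(z)$ has density $\rho$. Using $z$ itself as a one-step chain gives
$$s,s'\in V(z),\ \ s'-s\ge t_0\quad\Longrightarrow\quad s\prec s'.\tag{6}$$

For $z,z'\in\mathcal Z_*$ with the same future noise, write $z\sim z'$ if every time in $V(z)$ precedes some time in $V(z')$, and conversely. This is an equivalence relation. By (6), it suffices to check the condition for arbitrarily large times. Hence $\sim$ is Borel and is preserved by the shift.

If $V(z)\cap V(z')$ is unbounded, then $z\sim z'$ by (6). Each $V(z)$ has density $\rho$, so
$$\text{for each future noise there are at most }1/\rho\text{ classes.}\tag{7}$$

### 3.3. Under (I) there is one class

**Lemma 3.** Assume (I), and let $\mu$ be the Markov measure. Then $z\sim z'$ almost surely under $\mu^{(2)}=\int\mu_\omega\otimes\mu_\omega\,d\mathbb P$.

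*Proof.* **The class depends only on $(X_0,\omega^+)$.** Choose a set $R'$, depending only on a bounded time window, with $\mu(R\triangle R')<\rho/4$. Shrink $\mathcal Z_*$ so that the ergodic theorem holds on it for $R\triangle R'$.

If $z,z'\in\mathcal Z_*$ have the same $(X_0,\omega^+)$, they eventually visit $R'$ at the same times. So $V(z)\triangle V(z')$ has upper density less than $\rho/2$, and $z\sim z'$.

**Labels.** By measurable selection there is a Borel map $\Gamma$ such that, for $\pi\otimes\mathbb P$-almost every $(x,\omega)$, the point $\Gamma(x,\omega^+)$ lies in $\mathcal Z_*$ and has initial value $x$ and future noise $\omega^+$.

Sample $x_1,x_2,\dots$ independently from $\pi$. By (7) and Fubini's theorem, we can fix this sequence so that for almost every $(x,\omega)$ there is $k$ with $\Gamma(x,\omega^+)\sim\Gamma(x_k,\omega^+)$. Let $k_x(\omega)$ be the least such $k$, and put $k_x(\omega)=1$ if there is none. Then $k_x$ depends only on $\omega^+$, and $\mu^{(2)}$-almost surely
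$$z\sim z'\iff k_{X_0}(\omega)=k_{X_0'}(\omega).$$
Define $D(x,y)=\mathbb P(k_x\ne k_y)$.

**A zero–one law.** Let $E=\{z\not\sim z'\}$. Let $\mathcal G_n$ be generated by $X$, $X'$ and the noise increments up to time $n$. The conditional law of $X|_{(-\infty,n]}$ given $\omega$ depends only on the increments before $n$. Therefore $\mathcal G_n$ is independent of the later increments.

Since $E$ is shift invariant,
$$\mu^{(2)}(E\mid\mathcal G_n)=D(X_n,X_n').$$
This converges to $1_E$ in $L^1$ by martingale convergence. By stationarity, its distance to $1_E$ does not depend on $n$. Hence
$$D(X_n,X'_n)=1_E\quad\text{almost surely, for every }n.\tag{8}$$

**Every pair can reach $\{D<1\}$.** The map $x\mapsto k_x$ is Borel from $H$ into the separable space of integer-valued random variables, with the metric $\mathbb P(k\ne k')$. Lusin's theorem gives a compact set $C$ with $P_1(p,C)>0.9$ on which this map is uniformly continuous. Choose $\eta>0$ such that $D(x,y)<1$ whenever $x,y\in C$ and $|x-y|<2\eta$.

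For all $x$ near $p$ we have
$$\mathbb P(\varphi_1x\in C)>0.8,\qquad \mathbb P(|\varphi_1x-\varphi_1p|<\eta)>0.9.$$
So for $x,y$ near $p$, the event $D(\varphi_1x,\varphi_1y)<1$ has probability at least $0.4$. By (I), for every pair $x,y$ there is $n$ with $\mathbb P(D(\varphi_nx,\varphi_ny)<1)>0$.

The pair $(X_0,X_0')$ is independent of $\omega^+$. If $D(X_0,X_0')=1$ had positive probability, this would contradict (8). So $\mu^{(2)}(E)=0$. ∎

### 3.4. Construction of the solutions

Choose a version of the conditional measures with $\mu_{\theta_t\omega}=T_t\mu_\omega$ for all $t$, on an invariant set of full measure [Z, Appendix B]. By (7), almost every $z$ lies in a class of positive $\mu_\omega$-measure. Let $\nu_z$ be $\mu_\omega$ conditioned on that class.

The map $z\mapsto\tilde\omega=(\omega,\nu_z)$ commutes with the shift. It defines an ergodic factor, realised in the Polish space $\Omega\times\operatorname{Prob}(\mathcal Z)$. There are at most $1/\rho$ values of $\tilde\omega$ over each $\omega$. In case (b) there is exactly one, by Lemma 3.

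**Gluing times.** For $\tilde\omega=(\omega,\nu)$ put $m(\tilde\omega)=\nu(R)$. The mean of $m$ is $\rho>0$.

Suppose $m(\tilde\omega)>0$. Then the class carrying $\nu$ contains a point of $R$. For each $z'$ in this class, $0$ therefore precedes some time in $V(z')$. By (6), it precedes all sufficiently large times in $V(z')$.

Consequently, along any sequence $t_k\to\infty$ with $0\not\prec t_k$, dominated convergence gives
$$m(T_{t_k}\tilde\omega)=\int1_R(T_{t_k}z')\,\nu(dz')\longrightarrow0.$$
Thus there are $c>0$ and $r\ge1$ such that the coanalytic, hence measurable, set
$$\{\tilde\omega:\ m(\tilde\omega)\ge c,\ \text{ and }0\prec t\text{ whenever }t\ge r\text{ and }m(T_t\tilde\omega)\ge c\}$$
has positive measure. Let $U$ be a compact subset of positive measure. Then
$$T_s\tilde\omega,\ T_{s'}\tilde\omega\in U,\quad s'-s\ge r\quad\Longrightarrow\quad s\prec s'.\tag{9}$$

Rokhlin's lemma, or Ambrose's cross-section theorem if $\mathbb T=\mathbb R$, gives a nonempty shift-equivariant random set $J_0(\omega)\subset\mathbb T$ with gaps at least $r+1$. Fix $k\in\mathbb Z$. In each interval $[s+k,s+k+1]$ with $s\in J_0(\omega)$, select the first time $t$ with $T_t\tilde\omega\in U$, if there is one.

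For some $k$, the resulting equivariant set $J(\tilde\omega)$ is nonempty with positive probability. By ergodicity and recurrence it is then almost surely unbounded in both directions. Its gaps are at least $r$.

**Gluing.** By (9), consecutive points of $J(\tilde\omega)$ can be joined by chains. Use the Borel choice of chains and apply Lemma 2. This gives an orbit $(\omega,y(\tilde\omega))$ that depends measurably and equivariantly on $\tilde\omega$.

Its law $\mu'$ is an ergodic invariant measure, and $\mu'_\omega$ is carried by at most $1/\rho$ orbits. In case (b), $Y(\omega)=y_0(\tilde\omega)$ is a random fixed point.

On each segment, the average of a test function along $y$ differs from $\int\psi\,d\mu$ by at most $6\epsilon$. Of this, $\epsilon$ comes from (5), $\epsilon$ from shadowing, and $4w/t_0\le4\epsilon$ from the two ends. The ergodic theorem gives $|\int\psi\,d\mu'-\int\psi\,d\mu|\le6\epsilon$. Letting $\epsilon\to0$ and exhausting the test functions proves (a) and the convergence in (b).

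**The remaining claims in (b).** Testing with $\psi(\omega,x)=\min(1,\inf_k|x-Y_k(\omega)|)$ gives the assertion about $\operatorname{supp}\pi_\omega$.

If there are only finitely many random fixed points, then $\mu$ is the invariant measure of one of them. If a random fixed point is adapted, its law is stationary and hence equals $\pi$, so its invariant measure is $\mu$. In either case $\pi_\omega$ is almost surely a Dirac mass. ∎

## 4. Nondegenerate additive noise

Consider, on $H$,
$$dX=(AX+F(t,X))\,dt+\sigma\,dW,\qquad\|e^{tA}\|\le e^{-\kappa t},\quad\kappa>0.\tag{10}$$
Assume that $W$ is cylindrical, that $\sigma$ is invertible, and that the stochastic convolution has continuous paths in $H$. Assume that $F$ is continuous, bounded, $1$-periodic in $t$ and uniformly Lipschitz in $x$.

Equation (1) has this form, with $g$ absorbed into $F$, after a linear change of coordinates that makes $\langle Av,v\rangle\le-\kappa|v|^2$. We use those coordinates from now on.

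**Lemma 4.** Equation (10) satisfies (I) with $p=0$.

*Proof.* Let $X$ start at $x$. The process $X_t+(1-t)e^{tA}(y-x)$ starts at $y$ and equals $X_1$ at time $1$. It solves (10) with an extra adapted drift bounded by $C|x-y|$. Girsanov's theorem gives $\|P_1(x,\cdot)-P_1(y,\cdot)\|_{TV}\le C'|x-y|$.

Now let $\gamma$ be the solution from $x$, and $\gamma+u$ the solution from $y$. Put $u^0_t=e^{tA}(y-x)$. Gronwall's inequality bounds $\sup_{t\le n}|u_t-u_t^0|$ by a constant $C_n$ times
$$I(\gamma)=\sup_{t\le n}\Big|\int_0^te^{(t-s)A}\big[F(s,\gamma_s+u^0_s)-F(s,\gamma_s)\big]ds\Big|.$$
Choose $n$ so that $|u_n^0|<\epsilon/2$.

Consider the path $\gamma_s=j(Ns)\,u^0_s$, where $j$ is $1$-periodic and takes the values $0,\dots,q-1$ on consecutive intervals of length $1/q$. As $N\to\infty$, the bracket in $I(\gamma)$ averages to the telescoping sum
$$q^{-1}\big[F(s,qu_s^0)-F(s,0)\big].$$
So $I(\gamma)$ is as small as we like if first $q$ and then $N$ is large.

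Since $F$ is bounded, $I(\gamma)$ stays small when we change $\gamma$ on a small set of times to make it continuous with $\gamma_0=x$ and $\gamma_n=0$. The solution from $x$ stays in any uniform neighbourhood of this path with positive probability. Indeed, its law is equivalent to that of the Ornstein–Uhlenbeck process, which has full support. ∎

When the semigroup $e^{tA}$ is compact, the Krylov–Bogolyubov argument gives a stationary measure for the period map. It is unique by (I).

**Corollary 5 (SPDEs).** Consider
$$\partial_tu=\partial_x^2u+f(t,x,u)+\dot W,\qquad u(t,x)\in\mathbb R^m,\quad x\in(0,1),$$
with Dirichlet conditions and space-time white noise. Let $f$ be $1$-periodic in $t$, with $f$, $D_uf$ and $D_u^2f$ continuous and bounded. If no Lyapunov exponent of the periodic measure vanishes, all conclusions of Theorem B(b) hold. If $f$ does not depend on $t$, they hold for stationary solutions.

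*Proof.* Take $H=L^2$. Let $\Omega$ consist of the $H^{-3/5}$-valued paths that are locally little-Hölder of exponent $2/5$. For these paths the stochastic convolution is defined by integration by parts.

The Nemytskii map is $C^1$ from $L^2$ to $L^1$ with Lipschitz derivative, and $\|e^{tA}\|_{L^1\to L^2}\le Ct^{-1/4}$. Gronwall's inequality gives (H2) with a constant $K$. The derivative cocycle is compact, and it is injective by backward uniqueness. Thus [LL] gives hyperbolicity, and Lemma 4 gives (I). ∎

**Corollary 6 (a chaotic example).** Consider the Hopf normal form on $\mathbb C$,
$$dZ=f(Z)\,dt+\sigma\,dW,\qquad f(Z)=(\alpha+i\beta)Z-(a+ib)|Z|^2Z,\qquad a,\sigma>0.$$
Take parameters with $\lambda_1>0$, which exist by Chemnitz and Engel [CE]. Then there are infinitely many stationary solutions, and none is adapted.

*Proof.* The stationary density is $\varrho\propto\exp\big((2\alpha|Z|^2-a|Z|^4)/(2\sigma^2)\big)$. Integration by parts gives
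$$\lambda_1+\lambda_2=\int\varrho\operatorname{div}f=-\frac{\sigma^2}2\int\varrho\,|\nabla\log\varrho|^2<0.$$
So neither exponent vanishes. An energy estimate bounds the logarithms of the quantities in (H2) by $C(1+|X_0|^2+\sup_{[0,1]}|\omega|^2)$. Moment bounds then give (H3).

Ellipticity gives continuity in total variation. For the second part of (I), steer the first trajectory along $re^{iNt}$, except during two short intervals in which it leaves $x$ and goes to $0$. As $N\to\infty$, the difference of the two trajectories solves
$$\dot u=(\alpha+i\beta)u-(a+ib)(|u|^2+2r^2)u.$$
It tends to $0$ when $2ar^2>\alpha$. Thus (I) holds with $p=0$.

The sample measures are atomless when $\lambda_1>0$ (see [CE, §1.1] and the references there). Theorem B(b) now applies. ∎

## 5. Proof of Theorem A

### 5.1. Independent products

For $M\in GL_n(\mathbb R)$ put $N(M)=\max(\|M\|,\|M^{-1}\|)$. For $s>0$, let $\mathcal M_s$ be the Banach algebra of signed measures with norm $\int N^s\,d|\nu|$.

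Peres [P] proved that a simple top exponent is analytic in the probability weights. We need a version for the whole spectrum that allows exponents to collide.

**Lemma 7.** Let $g\mapsto\nu_g\in\mathcal M_s$ be a real analytic family of mutually equivalent probability measures, defined near a point $g_0$ of a Banach space. Near $g_0$, the Lyapunov exponents of $\nu_g$ can be listed, with multiplicity but not necessarily in order, as real analytic functions of $g$.

*Proof.* We use three classical facts, all found in [BQ]. Let $G$ be a Zariski-connected reductive real algebraic group, with Cartan projection $\mathbf a:G\to\mathfrak a$.

1. In every algebraic representation, for a suitable Euclidean norm, the logarithms of the singular values of $M$ are the numbers $\chi(\mathbf a(M))$, where $\chi$ runs over the weights.
2. (Tits; Goldsheid–Margulis.) There are irreducible representations $\varrho_i$ whose highest weights $\chi_i$ span $\mathfrak a^*$, and in which every Zariski-dense subsemigroup is strongly irreducible and proximal.
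3. (Le Page.) For a strongly irreducible proximal law with an exponential moment, the Markov operator on $\beta$-Hölder functions on projective space has a simple eigenvalue $1$ and a spectral gap, for all small $\beta>0$.

**Reduction to a connected reductive group.** Choose a maximal flag invariant under the common support of the $\nu_g$, and replace each matrix by its block diagonal part. This preserves the spectrum [FK]. The Zariski closure $G$ of the generated group is now reductive. Let $G^0$ be its identity component.

Stop the product when it first returns to $G^0$. The stopped product has law
$$\nu^0_g=1_{G^0}\big(\nu_g*(I-\mathcal R_g)^{-1}\delta_I\big),\qquad\text{where }\mathcal R_g\eta=1_{G\setminus G^0}(\nu_g*\eta).$$
Since $G/G^0$ is finite, $\|\mathcal R_{g_0}^k\|<1$ if we take $k$ large and then decrease $s$. So $\nu_g^0$ is analytic near $g_0$.

Its support generates a Zariski-dense subsemigroup of $G^0$. By Kac's formula, its exponents are those of $\nu_g$ multiplied by $[G:G^0]$. We may therefore assume that $G$ is connected.

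**Analyticity.** Let $\Pi_g$ be the Markov operator on the projective space of $\varrho_i$, and put
$$\phi_g(v)=\int\log\frac{|\varrho_i(M)v|}{|v|}\,\nu_g(dM).$$
For small $\beta$, both $\Pi_g\in L(C^\beta)$ and $\phi_g\in C^\beta$ are bounded linear functions of $\nu_g\in\mathcal M_s$.

By fact 3 and analytic perturbation of a simple eigenvalue, the stationary measure $m_g$ of $\Pi_g$ is analytic in $(C^\beta)^*$. By Furstenberg's formula, the top exponent $l_i(g)=m_g(\phi_g)$ in the representation $\varrho_i$ is analytic.

Almost surely, $k^{-1}\chi_i(\mathbf a(M_k\cdots M_1))\to l_i(g)$. Each weight of the original representation is a fixed linear combination of the $\chi_i$. By fact 1, the exponents are the same combinations of the $l_i(g)$. ∎

### 5.2. Regeneration of the derivative cocycle

Let $\mathsf P_g(x;dy,dM)$ be the joint law of $(\varphi_1x,D\varphi_1(x))$ for (1). To obtain independent matrices, we need a minorisation in which the new position is independent of the matrix.

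**Lemma 8.** For each $g_0$ there are a ball $B$, a number $c>0$, an absolutely continuous probability $m$ on $\mathbb R^d$, and a probability $\eta$ on $GL_d(\mathbb R)$ such that
$$\mathsf P_g(x;\cdot)\ge2c\,m\otimes\eta$$
for all $x\in B$ and all $g$ near $g_0$.

*Proof.* Let $E=C([0,1],\mathbb R^d)$, and let $E_0$ be the subspace of paths starting at $0$. For $\gamma\in E$, let $M(\gamma)$ be the time-one fundamental matrix of $A+D_xF(t,\gamma_t)$. The map $M$ is $C^1$, and its derivative has the form $u\mapsto\int_0^1k(t)u_t\,dt$ with $k$ continuous.

Choose $\gamma^*$ at which this derivative has maximal rank $r$. The rank is constant near $\gamma^*$. So locally $M=\iota\circ q$, where $q$ is a $C^1$ submersion into $\mathbb R^r$ and $\iota$ is continuous.

The derivative of $\gamma\mapsto(\gamma_1,q(\gamma))$ at $\gamma^*$ maps $E_0$ onto $\mathbb R^{d+r}$. To see this, consider a linear relation among its components. An atom at $t=1$ cannot cancel an integral against a continuous function, so the coefficients of $\gamma_1$ vanish. The others then vanish because $q$ is a submersion.

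The solution path $\gamma$ is a $C^1$ function of $(x,g,W)$, and its derivative in $W$ is an isomorphism of $E_0$. Choose $(x^*,W^*)$ so that $(x^*,g_0,W^*)$ produces $\gamma^*$. Then $\Psi(x,g,W)=(\gamma_1,q(\gamma))$ is a submersion in $W$ at this point.

By density there are smooth paths $e_1,\dots,e_{d+r}$, orthonormal in the Cameron–Martin space, on whose span $D_W\Psi$ is invertible. Write
$$W=\sum_j\xi_je_j+W',\qquad \xi_j=\int_0^1\dot e_j\cdot dW.$$
The $\xi_j$ are continuous functions of $W$. They form a standard Gaussian vector independent of $W'$.

Apply the inverse function theorem with parameters. For $(x,g,W')$ near its base value, $\xi\mapsto\Psi$ maps a fixed ball injectively, with bounded Jacobian, onto a set containing a fixed box $O_1\times O_2\subset\mathbb R^d\times\mathbb R^r$. The conditional law of $\Psi$ given $W'$ thus dominates a fixed multiple of Lebesgue measure on the box.

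The relevant neighbourhood of values of $W'$ has positive probability. Take $m$ uniform on $O_1$, and let $\eta$ be the image under $\iota$ of the uniform law on $O_2$. ∎

### 5.3. Analyticity of $\Delta$

To keep track of elapsed time, replace each one-period matrix $M$ by $\operatorname{diag}(M,e)\in GL_{d+1}(\mathbb R)$. These matrices satisfy $N(M)\le C_0$ for a deterministic constant $C_0$.

Kernels $\mathsf K(x;dy,dM)$ are composed by following the positions and multiplying the matrices. They form a Banach algebra with the norm
$$\|\mathsf K\|_s=\sup_x\frac1{1+|x|}\int(1+|y|)\,N(M)^s\,|\mathsf K|(x;dy,dM).$$
Variation of constants gives, for $g$ near $g_0$,
$$\|\varphi_nx\|_{L^2(\mathbb P)}\le e^{-\kappa n}|x|+C.\tag{11}$$

By the Cameron–Martin formula, $\mathsf P_{g_0+h}$ is obtained from the solution with forcing $g_0$ by inserting the weight
$$\exp\Big(\int_0^1\sigma^{-1}h\cdot dW-\frac12\int_0^1|\sigma^{-1}h|^2dt\Big).$$
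This weight is analytic in $h$ with values in $L^2(\mathbb P)$. By (11) and the Cauchy–Schwarz inequality, $g\mapsto\mathsf P_g$ is analytic for $\|\cdot\|_s$.

Put $\mathsf S(x;\cdot)=c1_B(x)\,m\otimes\eta$ and $\mathsf R_g=\mathsf P_g-\mathsf S\ge\frac12\mathsf P_g$. As in Nummelin splitting, realise each step through either $\mathsf R_g$ or $\mathsf S$, and call an $\mathsf S$-step a regeneration. After a regeneration, the position has law $m$ and is independent of the whole history, including the last matrix.

Start from $m$. The products of matrices between regenerations are then independent and identically distributed. Their law $\nu_g$ is the matrix marginal of
$$m\sum_{n\ge0}\mathsf R_g^n\,\mathsf S.\tag{12}$$
The measures $\nu_g$ are mutually equivalent, since the kernels $\mathsf R_g$ are.

We claim that $\|\mathsf R_{g_0}^n\|_0\le\frac12$ for large $n$. For $|x|\ge L$, with $L$ and $n$ large, the required bound follows from (11).

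By (11), the chain also returns to a fixed large ball in a mean time that is bounded on bounded sets. From that ball it regenerates within two steps with probability bounded below. So the probability of no regeneration by time $n$ tends to $0$, uniformly for $|x|\le L$. The Cauchy–Schwarz inequality and (11) complete the proof of the claim.

For small $s$ we now have $\|\mathsf R_{g_0}^n\|_s\le C_0^{ns}/2<1$. Hence (12) is analytic near $g_0$, and Lemma 7 applies to $\nu_g$.

The mean regeneration time $\bar\tau(g)=\int\log M_{d+1,d+1}\,d\nu_g$ is analytic and at least $1$. The stationary law is equivalent to Lebesgue measure, so trajectories started from $m$ have exponents $\lambda_j(g)$. The exponents of $\nu_g$ are therefore
$$\bar\tau\lambda_1,\ \dots,\ \bar\tau\lambda_d,\ \bar\tau.$$
Their product $\bar\tau^{d+1}\Delta$ is analytic, and hence so is $\Delta$.

### 5.4. A forcing with $\lambda_1<0$

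Since $F$ is bounded, the average of $D_xF(t,\cdot)$ over any cube of side $L$ is $O(1/L)$. Choose a smooth $1$-periodic curve $\zeta$ whose occupation measure is close, in Wasserstein distance, to the uniform measure on a large cube. Since $D_xF$ is uniformly Lipschitz, we can arrange that
$$\bar B(t,v)=\int_0^1D_xF(t,v+\zeta(s))\,ds\quad\text{satisfies}\quad\|\bar B(t,v)\|\le\kappa/2$$
for all $t$ and $v$.

For an integer $k$, put $\zeta_k(t)=\zeta(kt)$ and $g_k=\dot\zeta_k-A\zeta_k$. Start $X$ from the periodic measure. Then $V=X-\zeta_k$ solves
$$dV=\big(AV+F(t,V+\zeta_k)\big)dt+\sigma\,dW.$$
So $V$ is a stationary Ornstein–Uhlenbeck process plus a term that is bounded and Lipschitz uniformly in $k$. Its laws are therefore tight in $C([0,1],\mathbb R^d)$.

Uniformly for $V$ in a compact set and $t\le1$,
$$\int_0^t\big[D_xF(s,V_s+\zeta(ks))-\bar B(s,V_s)\big]ds\longrightarrow0.$$
On such a set, $D\varphi_1$ therefore converges uniformly to the fundamental matrix of $A+\bar B(t,V_t)$, whose norm is at most $e^{-\kappa/2}$. Since $\log\|D\varphi_1\|$ is uniformly bounded,
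$$\limsup_k\lambda_1(g_k)\le\limsup_k\mathbb E\log\|D\varphi_1(X_0)\|\le-\kappa/2.$$
Thus $\Delta\not\equiv0$. This proves part 1.

### 5.5. Parts 2 and 3

If $\Delta(g)\ne0$, the Markov measure is hyperbolic, since (H2) holds with a constant. Lemma 4 and Theorem B(b) give existence.

Suppose also that $\lambda_1>0$. The measure $\pi$ has a density, and the first two derivatives of $\varphi_1^{\pm1}$ are bounded by constants. Pesin's formula on $\mathbb R^d$ [Bi] then states that
$$\sup_\xi\lim_n\frac1nH\big(\xi(X_0),\dots,\xi(X_{n-1})\mid\omega^+\big)=\sum_i\lambda_i^+>0,$$
where $\xi$ runs over finite partitions of $\mathbb R^d$ and $H$ denotes conditional entropy.

If $\pi_\omega$ were almost surely a Dirac mass, $X_0$ would be a function of the past noise. Then
$$H(\xi(X_k)\mid\omega^+)\le H\big(\xi(X_0)\mid\omega|_{[-k,0]}\big)\longrightarrow0,$$
and the entropy would vanish. So the last statement of Theorem B(b) applies. This proves part 2.

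For part 3, let $\zeta$ be the periodic solution of $\dot\zeta=A\zeta+h$. It is a nonzero trigonometric polynomial, so $\zeta(t)\ne0$ for almost every $t$. For $g=ah$ we have $X=a\zeta+V$, with $V$ tight uniformly in $a$ as above. Hence
$$\lambda_1(ah)\le-\kappa+\mathbb E\int_0^1\|D_xF(t,a\zeta(t)+V_t)\|\,dt\longrightarrow-\kappa\qquad(|a|\to\infty).$$
The analytic function $a\mapsto\Delta(ah)$ is thus nonzero outside a bounded interval, so it has finitely many zeros. In the autonomous case, apply Theorem B with $\mathbb T=\mathbb R$. ∎

## 6. Proof of Theorem C

Oliver [O] proved that $SO(3)$ acts smoothly, with no fixed point, on a closed ball $\mathbb D\subset\mathbb R^n$ for some $n$. Using an equivariant collar, attach $\partial\mathbb D\times[1,\infty)$. This extends the action to a smooth action on $\mathbb R^n$ that preserves the unit ball $\mathbb D$ and preserves $|y|$ outside it.

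For $\xi\in\mathfrak{so}(3)$, let $V_\xi$ be the generating vector field. Choose a smooth curve $\xi:\mathbb R\to\mathfrak{so}(3)$, supported in $(1,2)$, whose values span $\mathfrak{so}(3)$. Choose a smooth compactly supported $\chi:\mathbb R^n\to[0,1]$ that equals $1$ exactly on $\mathbb D$. Consider
$$\dot y=-y+\chi(y)\big(y+V_{\xi(x)}(y)\big),$$
coupled to one of the scalar equations
$$dx=-x\,dt+dW,\qquad dx=(1-x)\,dt+x\circ dW.$$
These systems have the forms stated in Theorem C, with $d=n+1$.

Suppose that a nonempty finite random set satisfies $\varphi_\tau(\omega)S(\omega)=S(\theta_\tau\omega)$ almost surely.

**Reduction to the ball.** The scalar equation has an adapted stationary solution $x_t$, given respectively by
$$\int_{-\infty}^te^{s-t}dW_s\qquad\text{or}\qquad\int_{-\infty}^te^{s-t+W_t-W_s}ds.$$
Every other solution converges to it. The maximum of $|x-x_{k\tau}|$ over $S(\theta_{k\tau}\omega)$ is a stationary sequence tending to $0$, so it vanishes.

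Similarly, the maximum of $(|y|-1)^+$ over $S(\theta_{k\tau}\omega)$ is stationary, nonincreasing, and strictly decreasing when positive. So it vanishes too. Thus $S(\omega)=\{x_0\}\times S'(\omega)$ with $S'(\omega)\subset\mathbb D$, and
$$S'(\theta_\tau\omega)=U_\tau S'(\omega),\qquad\text{where }\dot U_t=\xi(x_t)U_t,\quad U_0=I.$$

**The set $S'$ depends only on $x_0$.** The map $(\omega,G)\mapsto(\theta_\tau\omega,U_\tau G)$ preserves the product of $\mathbb P$ and Haar measure on $SO(3)$. It leaves $G^{-1}S'(\omega)$ invariant.

Apply Lemma 1 with
$$\mathcal P=\sigma(\omega|_{(-\infty,0]},G),\qquad\mathcal F=\sigma(x_0,G,\omega^+),\qquad\mathcal N=\sigma(x_0,G).$$
It shows that $G^{-1}S'(\omega)$ is a function of $(x_0,G)$. Fixing a typical $G$, we get $S'(\omega)=\Sigma(x_0)$ for a measurable map $\Sigma$ into the finite subsets of $\mathbb D$. Hence
$$\Sigma(x_\tau)=U_\tau\Sigma(x_0)\quad\text{almost surely.}\tag{13}$$

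**Contradiction.** Given $x_0$, the law of $(x_t)_{t\le\tau}$ in the first case, and of $(\log x_t)_{t\le\tau}$ in the second, is equivalent to Wiener measure. Fix typical endpoints $a,b>0$. The conditional law of the path then has every positive continuous path from $a$ to $b$ in its support.

The matrix $U_\tau$ depends continuously on the path in the $L^1$ norm. So (13) implies $\Sigma(b)=U_\tau\Sigma(a)$ for every positive step function used as the path.

The constant path $3$ gives $\Sigma(b)=\Sigma(a)$. The path equal to $c\in(1,2)$ on $[0,s]$ and to $3$ afterwards then gives
$$e^{s\xi(c)}\Sigma(a)=\Sigma(a)\qquad(0\le s\le\tau).$$
These elements generate $SO(3)$. A connected group fixes every point of a finite invariant set, which contradicts the choice of the action. ∎
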